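\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{example}[theorem]{Example}
\newtheorem{fact}[theorem]{Fact}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem*{structure}{Structure of the paper}

\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
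\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HM}{H_{\mathcal{M}}}
\newcommand{\HD}{H_{\mathcal{D}}}

\title[On Beilinson's regulator for double covers and elliptic surfaces]{On Beilinson's regulator \\ for double covers and elliptic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We prove that Beilinson's regulator in weight \(3\) is surjective for an explicit class of elliptic surfaces over \(\Q\) of arbitrarily large geometric genus. In every dimension \(d\) we give families of varieties over \(\Q\), with arbitrarily large \(p_g\), carrying \(p_g\) integral classes in \(K_{d+1}\) whose regulators pair perfectly with the holomorphic \(d\)-forms. These are higher-dimensional analogues of the curves of Dokchitser--de Jeu--Zagier and Liu--de Jeu. The regulator determinant is shown to be non-zero by a pointwise inequality, so the results hold without passing to a limit and without numerical computation.
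\end{abstract}

\maketitle

\section{Introduction}

Let \(X\) be a smooth projective variety over \(\Q\) of dimension \(d \geqslant 1\). The motivic cohomology group \(\HM^{d+1}(X, \Q(d+1))\) is the part of \(K_{d+1}(X)_{\Q}\) of Adams weight \(d + 1\). It contains a subspace of \emph{integral} classes, and it carries Beilinson's regulator
\[
  \reg \colon \HM^{d+1}(X, \Q(d+1)) \rightarrow \HD^{d+1}(X_{\R}, \R(d+1)).
\]
The dimension of the target is the expected order of vanishing of \(L(H^d(X), s)\) at \(s = 0\), and it is at least the geometric genus \(p_g(X)\). Beilinson conjectured that the regulators of integral classes span the target over \(\R\) (see~\cite{Bei85}). This is the analogue of the existence of units in Dirichlet's theorem.

Most known cases concern modular varieties or motives with complex multiplication. For curves there is another source of examples. Dokchitser--de Jeu--Zagier~\cite{DJZ06} and Liu--de Jeu~\cite{LJ15} found families of curves of every genus \(g\) with \(g\) explicit integral classes in \(K_2\). Their independence is checked numerically, or is proved for parameters close enough to a degeneration.

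One may ask for a similar picture in higher dimensions. There are three difficulties. Symbols of rational functions have to be extended to the whole variety, and then to a model over \(\Z\). A determinant of \(d\)-dimensional periods, of arbitrarily large size, has to be shown not to vanish. Finally, for \(d \geqslant 2\) the inner Hodge numbers also contribute to the target, so that \(p_g\) classes are usually too few. Our first result deals with the first two difficulties in every dimension.

\begin{theorem}[see Proposition~\ref{proposition:main}]\label{theorem:covers}
  Let \(p_1, \ldots, p_d \in \Z[s]\) be polynomials of degrees \(m_i \geqslant 2\), each having distinct integer roots. Assume that no product \(v_1 \cdots v_d\), where \(v_i\) is a critical value of \(p_i\), equals \(\pm 2\). Let \(X\) be any smooth projective variety over \(\Q\) birational to
  \[
    x + x^{-1} = p_1(s_1) \cdots p_d(s_d).
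  \]
  Then \(p_g(X) = \prod_i (m_i - 1)\), and there are \(p_g(X)\) integral classes in \(\HM^{d+1}(X, \Q(d+1))\) whose regulators, paired with holomorphic forms, give a basis of \(H^0(X_{\C}, \Omega^d)^{\vee}\).
\end{theorem}

For \(d = 1\) this is the whole of the predicted surjectivity. For \(d \geqslant 2\) it is surjectivity onto the outermost Hodge component. For surfaces the third difficulty can be overcome by a suitable choice of real structure, and this gives our main result.

\begin{theorem}\label{theorem:surfaces}
  Let \(p \in \Q[s]\) be a polynomial of degree \(m \geqslant 2\) with rational roots \(a_1 < \cdots < a_m\), such that \(\vert p \vert < 4\) on the segment \([a_1, a_m]\). Let \(S \rightarrow \PP^1_s\) be the relatively minimal elliptic surface over \(\Q\) defined by
  \[
    v + v^{-1} + w + w^{-1} = p(s).
  \]
  Then \(p_g(S) = m - 1\), and the regulator
  \[
    \HM^3(S, \Q(3)) \otimes_{\Q} \R \rightarrow \HD^3(S_{\R}, \R(3))
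  \]
  is surjective. More precisely, the symbols \(\{v, w, (s - a_j)/(s - a_m)\}\), \(1 \leqslant j < m\), lift to classes whose regulators form a basis of the target. If \(p \in \Z[s]\) and all \(a_j\) are integers, these classes can be chosen integral.
\end{theorem}

The inequality holds for any set of roots once the leading coefficient is small enough. Up to affine substitutions the polynomial \(p\) depends on \(m - 1\) parameters, so the theorem covers all rational points of an open subset of a real parameter space of dimension \(p_g(S)\). As far as we know, surjectivity in weight \(3\) for surfaces of unbounded geometric genus was previously available only through automorphic constructions.

\begin{corollary}\label{corollary:integral}
  The regulator in weight \(3\) is surjective on integral classes for the surfaces given by the following polynomials, where \(c\) is an integer:
  \begin{enumerate}
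  \item \(p = c\, s (s - 1)\) for \(1 \leqslant c \leqslant 15\), with \(p_g = 1\);
  \item \(p = c\, s (s^2 - 1)\) for \(1 \leqslant c \leqslant 10\), with \(p_g = 2\);
  \item \(p = c\, s (s - 1)(s - 2)(s - 3)\) for \(1 \leqslant c \leqslant 3\), with \(p_g = 3\);
  \item \(p = s (s^2 - 1)(s^2 - 4)\), with \(p_g = 4\).
  \end{enumerate}
\end{corollary}

Both theorems rest on one observation. Our classes are symbols \(\{x, g_1, \ldots, g_d\}\), and each of them comes with a holomorphic form
\[
  \frac{x^2 + 1}{x^2 - 1} \, \dlog g_1 \wedge \cdots \wedge \dlog g_d.
\]
The matrix pairing the symbols with these forms is a Gram matrix with the complex weight \(\log \vert x \vert \cdot (x^2 + 1)/(x^2 - 1)\). The real part of this weight is positive off the unit circle, so the matrix is invertible.

\begin{remark}
  These are special cases of Beilinson's conjecture, which remains open in general. We prove nothing about the injectivity of the regulator or about its relation to the leading coefficient of the \(L\)-function. For \(d \geqslant 3\) we do not obtain full surjectivity. For surfaces of large genus we obtain integral classes (Theorem~\ref{theorem:covers}) and full surjectivity (Theorem~\ref{theorem:surfaces}), but we do not obtain both on the same surface.
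\end{remark}

\begin{structure}
  Section~\ref{section:review} states the conjecture and describes earlier work. Section~\ref{section:preliminaries} collects what we need about integral classes, extension of symbols and the regulator. Theorem~\ref{theorem:covers} is proved in Section~\ref{section:proof-covers}. Theorem~\ref{theorem:surfaces} and Corollary~\ref{corollary:integral} are proved in Section~\ref{section:proof-surfaces}.
\end{structure}

\section{Regulators of Milnor symbols}\label{section:review}

Let \(X\) be a smooth complex variety of dimension \(d \geqslant 1\). The step \(F^{d+1}\) of the Hodge filtration on its cohomology is zero, hence
\[
  \HD^{d+1}(X, \R(d+1)) \simeq H^d(X, \C) / H^d(X, \R(d+1)) \simeq H^d(X, \R(d)).
\]
If \(X\) is defined over \(\Q\), complex conjugation of points induces an involution \(F_{\infty}\) of the cohomology of \(X(\C)\), and
\begin{equation}\label{equation:deligne}
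  \HD^{d+1}(X_{\R}, \R(d+1)) \simeq \{\alpha \in H^d(X(\C), \R(d)) : F_{\infty} \alpha = (-1)^d \alpha\}.
\end{equation}
The existence part of Beilinson's conjecture in this weight is the following statement.

\begin{conjecture}[see~\cite{Bei85,DS91}]\label{conjecture:beilinson}
  For a smooth projective variety \(X\) over \(\Q\), the regulators of integral classes in \(\HM^{d+1}(X, \Q(d+1))\) span the space~\eqref{equation:deligne}.
\end{conjecture}

For projective \(X\), a class \(\Xi\) and a holomorphic \(d\)-form \(\Omega\) we put
\[
  \langle \Xi, \Omega \rangle = \int_{X(\C)} \reg(\Xi) \wedge \Omega.
\]
The involution \(F_{\infty}\) exchanges \(H^{d,0}\) and \(H^{0,d}\). So the conjecture implies that the functionals \(\langle \Xi, \cdot \rangle\), with \(\Xi\) integral, span \(H^0(X_{\C}, \Omega^d)^{\vee}\) over \(\C\). This is the consequence proved in Theorem~\ref{theorem:covers}.

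The first results are due to Bloch~\cite{Blo00} for elliptic curves with complex multiplication and to Beilinson~\cite{Bei85} for modular curves. They were extended to Hecke characters of imaginary quadratic fields and to modular forms of higher weight (see~\cite{DS91}). In these cases the regulator is non-zero because it is identified with an \(L\)-value.

Without such an identification one works with explicit symbols of rational functions. The condition under which the symbol of the coordinates extends to a compactification of a toric hypersurface is called \emph{temperedness}. It was studied by Rodriguez Villegas~\cite{RV99} for curves and by Doran--Kerr~\cite{DK11} in higher dimensions. Curves with many symbols appear in~\cite{DJZ06,LJ15} and, more recently, in~\cite{NY}. For \(d = 1\) our symbols are of the same kind as those in~\cite{DJZ06,LJ15}.

For \(d \geqslant 2\) the closest constructions known to us are Asakura's higher Ross symbols on hypergeometric varieties~\cite{Asa} and the classes of Golyshev--Kerr on Calabi--Yau motives~\cite{GK}. There the families have one parameter, and the regulators are evaluated by hypergeometric functions. For a different group, \(\HM^3(C^2, \Q(2))\) with \(C\) of genus two, integral classes and numerical evidence in rank two are given in~\cite{ABH}.

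\section{Preliminaries}\label{section:preliminaries}

\subsection{Integral classes}

We use Scholl's definition, which does not require a regular model.

\begin{theorem}[{\cite[Section~1]{Sch00}}]\label{theorem:scholl}
  For smooth projective varieties \(X\) over \(\Q\) there are subspaces \(\HM^i(X, \Q(n))_{\Z} \subset \HM^i(X, \Q(n))\) with the following properties. They are preserved by algebraic correspondences, in particular by push-forwards. If \(\mathcal{X}\) is a regular proper flat model of \(X\) over \(\Z\), the subspace is the image of \(K_{2n - i}(\mathcal{X})^{(n)}_{\Q}\).
\end{theorem}

\begin{theorem}[{\cite[Theorem~8.2]{dJ96}}]\label{theorem:alterations}
  Every integral scheme which is projective and flat over \(\Z\) is the target of a surjective generically finite morphism from a regular integral scheme which is projective and flat over \(\Z\).
\end{theorem}

\subsection{Extension of symbols}

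The following strong form of temperedness lets us extend a symbol without computing residues. The proof is the standard construction of a class in \(K\)-theory from a graph (cf.~\cite{Tot92,Lev94,DK11}).

\begin{lemma}\label{lemma:graph}
  Let \(\mathcal{Y}\) be a regular integral scheme, projective over a field or over \(\Z\), with function field \(L\). Let \(f_0, \ldots, f_d \in L \setminus \{0, 1\}\) define morphisms \(\mathcal{Y} \rightarrow \PP^1\). Assume that
  \begin{equation}\label{equation:tempered}
    \text{at every point where some \(f_i\) equals \(0\) or \(\infty\), some \(f_j\) equals \(1\).}
  \end{equation}
  Then the symbol \(\{f_0, \ldots, f_d\}\) is the restriction of a class in \(K_{d+1}(\mathcal{Y})^{(d+1)}_{\Q}\).
\end{lemma}

\begin{proof}
  Put \(n = d + 1\) and \(\square = \PP^1 \setminus \{1\} \simeq \mathbb{A}^1\). Let \(\partial\) denote the collection of faces \(t_i = 0, \infty\) of \(\square^n\). By homotopy invariance the iterated relative group \(K_0(\mathcal{Y} \times \square^n; \partial)\) is isomorphic to \(K_n(\mathcal{Y})\), compatibly with restriction to the generic point (see~\cite{Lev94}).

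  Let \(\Gamma\) be the intersection of the graph of \((f_0, \ldots, f_d)\) with \(\mathcal{Y} \times \square^n\). It is a closed subscheme of a regular scheme, so \(\mathcal{O}_{\Gamma}\) has a class in \(K_0\) with supports in \(\Gamma\). By~\eqref{equation:tempered} the scheme \(\Gamma\) meets no face. Hence absolute and relative \(K\)-theory with supports in \(\Gamma\) agree, and we obtain a class in \(K_n(\mathcal{Y})\).

  Over \(L\) the scheme \(\Gamma\) is the product of the points \(t_i = f_i\). The point \(t = f\) of \(\square_L\) is the divisor of \((t - f)/(t - 1)\), which takes the values \(f\) and \(1\) on the two faces. So its class in \(K_0(\square_L; \partial) \simeq L^{\times}\) is \(f\), up to a sign convention. Therefore our class restricts to \(\pm \{f_0, \ldots, f_d\}\). The symbol has pure weight \(n\), so we may project to that weight.
\end{proof}

\subsection{Pairing with holomorphic forms}

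Let \(X\) be a smooth complex projective variety of dimension \(d\). Let \(U \subset X\) be the complement of a simple normal crossing divisor, locally given by \(z_1 \cdots z_l = 0\). We call a form on \(U\) \emph{logarithmic} if locally on \(X\) it lies in the algebra generated by smooth forms and by \(\log \vert z_i \vert\), \(dz_i / z_i\), \(d\bar{z}_i / \bar{z}_i\) for \(i \leqslant l\).

\begin{fact}\label{fact:forms}
  \begin{enumerate}
  \item The complex of logarithmic forms computes \(H^{\bullet}(U, \C)\) (see~\cite{Bur94}).
  \item Let \(f_0, \ldots, f_d\) be units on \(U\), and put \(u_i = \log \vert f_i \vert\). The regulator of \(\{f_0, \ldots, f_d\}\) in \(H^d(U, \R(d))\) is represented by a closed logarithmic form whose \((0, d)\)-component is
    \[
      c_d' \sum_{j = 0}^d (-1)^j u_j \, \bar{\partial} u_0 \wedge \cdots \wedge \widehat{\bar{\partial} u_j} \wedge \cdots \wedge \bar{\partial} u_d,
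    \]
    where \(c_d' \neq 0\) depends only on \(d\) (see~\cite{Gon05,BFT11}).
  \end{enumerate}
\end{fact}

The next formula is classical for curves. We include the proof for completeness.

\begin{lemma}\label{lemma:pairing}
  Let \(\Xi \in \HM^{d+1}(X, \Q(d+1))\) restrict to \(\{f_0, \ldots, f_d\}\) at the generic point. Then for every holomorphic \(d\)-form \(\Omega\) on \(X\) we have
  \[
    \langle \Xi, \Omega \rangle = c_d \int_X \log \vert f_0 \vert \;
    \overline{\dlog f_1 \wedge \cdots \wedge \dlog f_d} \wedge \Omega,
  \]
  where the integral converges absolutely and \(c_d \neq 0\) depends only on \(d\).
\end{lemma}

\begin{proof}
  Both sides are unchanged by blowing up. So we may assume that the \(f_i\) are units on an open set \(U\) as above, and that \(\Xi \vert_U\) is their product.

  Only the \((0, d)\)-component of a logarithmic \(d\)-form contributes to its product with \(\Omega\). The coefficient of this product is \(O(\prod_{i \leqslant l} \vert z_i \vert^{-1} \vert \log \vert z_i \vert \vert^N)\) for some \(N\), so it is integrable. We claim that
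  \begin{equation}\label{equation:stokes}
    \int_X d\beta \wedge \Omega = 0 \quad \text{for every logarithmic \((d - 1)\)-form \(\beta\).}
  \end{equation}
  Using a partition of unity, we may assume that \(\beta\) is supported in a chart. Multiply \(\beta\) by \(\prod_{i \leqslant l} \chi(\vert z_i \vert / \varepsilon)\), where \(\chi\) is smooth, vanishes on \([0, 1]\) and equals \(1\) on \([2, \infty)\), and apply Stokes' theorem. The derivative of the \(i\)-th factor contributes \(O(\varepsilon^{-1})\, d\bar{z}_i\), which kills the terms of \(\beta\) containing \(d\bar{z}_i / \bar{z}_i\). It is supported on an annulus of area \(O(\varepsilon^2)\). So the error is \(O(\varepsilon \vert \log \varepsilon \vert^N)\), and~\eqref{equation:stokes} follows.

  By Fact~\ref{fact:forms}(1), a smooth representative of \(\reg(\Xi)\) on \(X\) differs from the form of Fact~\ref{fact:forms}(2) by some \(d\beta\) with \(\beta\) logarithmic. So we may use the latter form to compute \(\langle \Xi, \Omega \rangle\). For \(j \geqslant 1\) apply~\eqref{equation:stokes} to \(\beta = u_0 u_j \bigwedge_{i \neq 0, j} \bar{\partial} u_i\). It shows that the \(j\)-th term of the sum contributes the same amount as the term with \(j = 0\). It remains to note that \(\bar{\partial} u_i = \frac{1}{2} \overline{\dlog f_i}\).
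\end{proof}

\section{Proof of Theorem~\ref{theorem:covers}}\label{section:proof-covers}

We work with rational functions in place of polynomials, since this is needed in Section~\ref{section:proof-surfaces}. Let \(k\) be a subfield of \(\C\).

\begin{definition}
  Let \(r, g \in k(s)\) be non-constant. We say that \(g\) is \emph{adapted} to \(r\) if all zeros and poles of \(g\) on \(\PP^1\) are zeros of \(r\), and \(g\) equals \(1\) at every pole of \(r\).
\end{definition}

\begin{example}\label{example:pairs}
  The following pairs over \(\Q\) are adapted. We call them \emph{integral pairs}.
  \begin{enumerate}
  \item[(a)] \(r \in \Z[s]\) and \(g = (s - a)/(s - b)\), where \(a \neq b\) are integer roots of \(r\).
  \item[(b)] \(r = s / (1 + s^2)\) and \(g = -s^2\).
  \end{enumerate}
\end{example}

\begin{notation}\label{notation:cover}
  Fix non-constant functions \(r_1, \ldots, r_d \in k(s)\), and put
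  \[
    Z = (\PP^1)^d, \qquad A = r_1(s_1) \cdots r_d(s_d).
  \]
  Let \(Z^{\circ} \subset Z\) be the open set where all \(r_i(s_i)\) are finite and non-zero. We assume that \(2\) and \(-2\) are not critical values of \(A\) on \(Z^{\circ}(\C)\). Equivalently, no product of finite non-zero critical values of \(r_1, \ldots, r_d\), one for each function, equals \(\pm 2\).

  Then \(A^2 - 4\) has a simple zero along some divisor, so the double cover \(x + x^{-1} = A\) of \(Z\) is geometrically irreducible. Let \(X\) be a smooth projective model of it over \(k\). Put
  \[
    F = \frac{x^2 + 1}{x^2 - 1}, \qquad \text{so that} \qquad F^2 = \frac{A^2}{A^2 - 4}.
  \]
  For a tuple \(\mathbf{g} = (g_1, \ldots, g_d)\) with \(g_i\) adapted to \(r_i\) we put
  \[
    \gamma_{\mathbf{g}} = \dlog g_1(s_1) \wedge \cdots \wedge \dlog g_d(s_d), \qquad
    \Omega_{\mathbf{g}} = F \gamma_{\mathbf{g}}.
  \]
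\end{notation}

\begin{lemma}\label{lemma:classes}
  There is a class \(\Xi_{\mathbf{g}} \in \HM^{d+1}(X, \Q(d+1))\) whose restriction to the generic point is \(\{x, g_1(s_1), \ldots, g_d(s_d)\}\). If \(k = \Q\) and all \((r_i, g_i)\) are integral pairs, it can be chosen integral.
\end{lemma}

\begin{proof}
  Put \(f_0 = -x^2\) and \(f_i = g_i(s_i)\) for \(i \geqslant 1\). With rational coefficients \(\{f_0, \ldots, f_d\}\) is twice the required symbol. Choose a regular integral projective scheme \(\mathcal{Y}\) on which all \(s_i\) and \(f_i\) are morphisms to \(\PP^1\), together with a surjective generically finite morphism \(\pi\) from its generic fibre to \(X\). In general we take a resolution over \(k\). In the integral case we take a projective model of \(X\) over \(\Z\), form the closure of the graph of these functions, and apply Theorem~\ref{theorem:alterations}.

  Let \(P \in \mathcal{Y}\) be a point with local ring \((\mathcal{O}, \mathfrak{m})\). For \(i \geqslant 1\) we have two implications:
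  \begin{equation}\label{equation:local}
    f_i(P) \neq 1 \; \Longrightarrow \; r_i(s_i) \in \mathcal{O}; \qquad
    f_i(P) \in \{0, \infty\} \; \Longrightarrow \; r_i(s_i) \in \mathfrak{m}.
  \end{equation}
  Over a field they restate that \(g_i\) is adapted to \(r_i\). Over \(\Z\) we check the two cases of Example~\ref{example:pairs}.
  \begin{itemize}
  \item In case~(a), if \(s_i(P) = \infty\), then \(f_i(P) = 1\). Otherwise \(s_i \in \mathcal{O}\), so \(r_i(s_i) \in \mathcal{O}\). If in addition \(f_i\) is not a unit, then \(s_i - a\) or \(s_i - b\) lies in \(\mathfrak{m}\), and both divide \(r_i(s_i)\).
  \item In case~(b) the substitution \(s \mapsto s^{-1}\) preserves \(r\) and inverts \(g\), so we may assume that \(s_i \in \mathcal{O}\). Both implications then follow from \(r_i(s_i) = s_i / (1 - f_i)\).
  \end{itemize}

  We now verify~\eqref{equation:tempered} at \(P\). We may assume that \(f_i(P) \neq 1\) for all \(i \geqslant 1\). Then all \(r_i(s_i)\), and hence \(A\), lie in \(\mathcal{O}\). The elements \(x\) and \(x^{-1}\) are roots of \(T^2 - AT + 1\), and \(\mathcal{O}\) is normal. So \(x\) and \(f_0\) are units. If \(f_i(P) \in \{0, \infty\}\) for some \(i \geqslant 1\), then \(A \in \mathfrak{m}\) by~\eqref{equation:local}, and so
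  \[
    1 - f_0 = 1 + x^2 = A x \in \mathfrak{m}.
  \]

  Thus Lemma~\ref{lemma:graph} gives a class on \(\mathcal{Y}\). We restrict it to the generic fibre, apply \(\pi_*\), and divide by \(2 \deg(\pi)\). By the projection formula the result has the required restriction to the generic point. In the integral case it is integral by Theorem~\ref{theorem:scholl}.
\end{proof}

\begin{lemma}\label{lemma:holomorphic}
  The form \(\Omega_{\mathbf{g}}\) is holomorphic on \(X_{\C}\).
\end{lemma}

\begin{proof}
  A rational form of top degree on a smooth projective variety is holomorphic if and only if it is square integrable. So it suffices to show that the measure
  \[
    \frac{\vert A \vert^2}{\vert A^2 - 4 \vert} \, \vert \gamma_{\mathbf{g}} \wedge \overline{\gamma_{\mathbf{g}}} \vert
  \]
  is finite near each point \(z \in Z(\C)\). Let \(I\) be the set of indices \(i\) for which \(s_i(z)\) is a zero or a pole of \(r_i\), and let \(e_i \neq 0\) be the order of \(r_i\) there.

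  If \(I\) is empty, then \(A\) and \(\gamma_{\mathbf{g}}\) are holomorphic at \(z\), and \(A^2 - 4\) is either a unit or a local coordinate. The measure is finite because \(1 / \vert t \vert\) is locally integrable on \(\C\).

  Suppose that \(I\) is not empty. After absorbing a unit into one coordinate, we have local coordinates in which \(A = \prod_{i \in I} z_i^{e_i}\). The form \(\gamma_{\mathbf{g}}\) has at most simple poles, and only along the divisors \(z_i = 0\) with \(e_i > 0\). Put \(\tau_i = -\log \vert z_i \vert \geqslant 0\) for \(i \in I\), and \(\ell = \log \vert A \vert = -\sum_{i \in I} e_i \tau_i\). We integrate over the arguments and over the remaining coordinates. The mass is then at most a constant times
  \begin{equation}\label{equation:mass}
    \int_{\R_{\geqslant 0}^I} \varphi(\ell) \exp \Bigl( -2 \sum_{e_i < 0} \tau_i \Bigr) \, d\tau, \qquad \text{where} \quad
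    \varphi(\ell) = \int_0^{2 \pi} \frac{e^{2 \ell} \, d\theta}{\vert e^{2 \ell + \sqrt{-1} \theta} - 4 \vert}.
  \end{equation}
  The function \(\varphi\) is \(O(e^{2 \ell})\) as \(\ell \rightarrow -\infty\) and is bounded as \(\ell \rightarrow +\infty\). Its only singularity is a logarithmic one at \(\ell = \log 2\). Fix \(\varepsilon > 0\) with \(\varepsilon \max_i \vert e_i \vert < 2\). Then \(\psi(\ell) = e^{-\varepsilon \ell} \varphi(\ell)\) is integrable on \(\R\). For some \(c > 0\) the integrand in~\eqref{equation:mass} equals
  \[
    \psi(\ell) \exp \Bigl( -\varepsilon \sum_{i \in I} e_i \tau_i - 2 \sum_{e_i < 0} \tau_i \Bigr)
    \leqslant \psi(\ell) \exp \Bigl( -c \sum_{i \in I} \tau_i \Bigr).
  \]
  We integrate first in one variable \(\tau_i\), using the integrability of \(\psi\), and then in the others, using the exponential decay. The result is finite.
\end{proof}

\begin{proposition}\label{proposition:main}
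  In Notation~\ref{notation:cover}, let \(\mathbf{g}_1, \ldots, \mathbf{g}_N\) be tuples of adapted functions such that the forms \(\gamma_{\mathbf{g}_{\nu}}\) are linearly independent over \(\C\). Then the matrix
  \[
    R_{\mu \nu} = \langle \Xi_{\mathbf{g}_{\mu}}, \Omega_{\mathbf{g}_{\nu}} \rangle, \qquad 1 \leqslant \mu, \nu \leqslant N,
  \]
  is invertible. In particular, the regulators of the classes \(\Xi_{\mathbf{g}_{\mu}}\) are linearly independent over \(\R\), and \(p_g(X) \geqslant N\).
\end{proposition}

\begin{proof}
  By Lemmas~\ref{lemma:pairing}, \ref{lemma:classes} and~\ref{lemma:holomorphic} we have
  \[
    R_{\mu \nu} = c_d \int_{X(\C)} \log \vert x \vert \cdot F \cdot \overline{\gamma_{\mathbf{g}_{\mu}}} \wedge \gamma_{\mathbf{g}_{\nu}},
  \]
  and the integrals converge absolutely. Let \(\lambda \in \C^N\) be non-zero, and put \(\gamma = \sum_{\nu} \lambda_{\nu} \gamma_{\mathbf{g}_{\nu}} \neq 0\). There is a fourth root of unity \(\kappa\), depending only on \(d\), such that \(d\sigma = \kappa \, \overline{\gamma} \wedge \gamma\) is a positive volume form outside a divisor. Hence
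  \[
    \re \Bigl( \frac{\kappa}{c_d} \sum_{\mu, \nu} \overline{\lambda_{\mu}} R_{\mu \nu} \lambda_{\nu} \Bigr)
    = \int_{X(\C)} \log \vert x \vert \cdot \re(F) \, d\sigma
    = \int_{X(\C)} \frac{(\vert x \vert^4 - 1) \log \vert x \vert}{\vert x^2 - 1 \vert^2} \, d\sigma.
  \]
  The last integrand is positive wherever \(\vert x \vert \neq 1\). This holds almost everywhere, because \(x\) is not constant. So the integral is positive, and \(R \lambda \neq 0\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:covers}]
  We take \(r_i = p_i\). Let \(a_{i,1}, \ldots, a_{i,m_i}\) be the roots of \(p_i\), and consider all tuples \(\mathbf{g}\) with
  \[
    g_i = \frac{s - a_{i,j}}{s - a_{i,m_i}}, \qquad 1 \leqslant j < m_i.
  \]
  There are \(N = \prod_i (m_i - 1)\) of them. The forms \(\gamma_{\mathbf{g}}\) are linearly independent, as one sees from their iterated residues. By Lemma~\ref{lemma:classes} the classes \(\Xi_{\mathbf{g}}\) can be chosen integral. In view of Proposition~\ref{proposition:main}, it remains to prove that \(p_g(X) \leqslant N\).

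  Since \(Z\) is rational, every holomorphic \(d\)-form on \(X\) is anti-invariant under \(x \mapsto x^{-1}\). So it can be written as
  \[
    q(s_1, \ldots, s_d) \, \frac{ds_1 \wedge \cdots \wedge ds_d}{x - x^{-1}}
  \]
  with \(q\) a rational function. By the assumption on critical values, the hypersurface \(x + x^{-1} = A\) in \(\mathbb{G}_m \times \mathbb{A}^d\) is smooth. The form with \(q = 1\) is a Poincar\'{e} residue generating its canonical bundle. Hence \(q\) is a polynomial. Over the generic point of \(s_i = \infty\) the double cover is unramified, \(x - x^{-1}\) has a pole of order \(m_i\), and \(ds_i\) has a double pole. So \(q\) has degree at most \(m_i - 2\) in \(s_i\), which gives \(p_g(X) \leqslant N\).
\end{proof}

\section{Proof of Theorem~\ref{theorem:surfaces} and Corollary~\ref{corollary:integral}}\label{section:proof-surfaces}

We first compute the dimension of the target of the regulator from the topology of the real locus.

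\begin{lemma}\label{lemma:dimension}
  Let \(p \in \Q[s]\) be a polynomial of degree \(m \geqslant 2\) with distinct real roots and no critical value equal to \(\pm 4\). Let \(e\) be the number of critical points of \(p\) at which \(\vert p \vert > 4\). Let \(S\) be the relatively minimal elliptic surface defined by \(v + v^{-1} + w + w^{-1} = p(s)\). Then
  \[
    p_g(S) = m - 1, \qquad \dim \HD^3(S_{\R}, \R(3)) = m - 1 + e.
  \]
\end{lemma}

\begin{proof}
  The surface is obtained by the base change \(u = p(s)\) from the pencil
  \[
    C_u \colon (v + w)(v w + 1) = u \, v w
  \]
  of curves of bidegree \((2, 2)\) in \(\PP^1 \times \PP^1\). For finite \(u\) the curve \(C_u\) meets the toric boundary only in the four corners, and it is smooth there. Its singular points in the torus satisfy \(v^2 = w^2 = 1\). So the singular fibres are as follows.
  \begin{itemize}
  \item \(u = 0\). The fibre consists of two real projective lines crossing at \((1, -1)\) and \((-1, 1)\). It has type \(I_2\), and its real locus has Euler characteristic \(-2\).
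  \item \(u = \pm 4\). The fibre has a single node at \(\pm (1, 1)\), with conjugate branches. It has type \(I_1\). Its real locus is a circle and an isolated point, with Euler characteristic \(1\).
  \item \(u = \infty\). After we blow up the corners, the fibre is a cycle of eight projective lines, with all components and nodes defined over \(\Q\). The four remaining base points are smooth points of this cycle. So the fibre is split of type \(I_8\).
  \end{itemize}
  The map \(p\) is unramified over \(0\) and \(\pm 4\) and totally ramified over \(\infty\). Hence \(S\) has \(m\) fibres of type \(I_2\), \(2m\) fibres of type \(I_1\), and one split fibre of type \(I_{8m}\). The real locus of the last one has Euler characteristic \(-8m\). It follows that \(\chi(S(\C)) = 12 m\). So \(b_1 = b_3 = 0\), \(b_2 = 12 m - 2\), and \(p_g = m - 1\).

  All fibres of type \(I_2\) are real. The polynomial \(p\) has exactly one critical point between any two consecutive roots and no others. So the equation \(\vert p(s) \vert = 4\) has \(2 + 2e\) real solutions. The real locus of a smooth fibre is a union of circles. Summing over the fibres, we get
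  \[
    \chi(S(\R)) = -2m + (2 + 2e) - 8m.
  \]
  By the Lefschetz fixed point formula, \(\tr(F_{\infty} \mid H^2) = \chi(S(\R)) - 2 = 2e - 10m\). By~\eqref{equation:deligne} the required dimension is
  \[
    \tfrac{1}{2} \bigl( (12 m - 2) + (2e - 10 m) \bigr) = m - 1 + e. \qedhere
  \]
\end{proof}

\begin{remark}
  The case \(e = 0\) is the one in which \(F_{\infty}\) acts by \(-1\) on the whole of \(H^{1,1}(S)\), so that Comessatti's inequality \(\chi(S(\R)) \geqslant 2 - h^{1,1}(S)\) is an equality. The inner Hodge component then contributes nothing to the target. The same parity makes \(K_3\) of a totally real field finite.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{theorem:surfaces}]
  All critical points of \(p\) lie in \([a_1, a_m]\), so Lemma~\ref{lemma:dimension} applies with \(e = 0\). Thus \(p_g(S) = m - 1\), and the target of the regulator has dimension \(m - 1\).

  We use Notation~\ref{notation:cover} with \(k = \Q\), \(d = 2\), coordinates \((s_1, s_2) = (y, s)\), and
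  \[
    r_1(y) = \frac{y}{1 + y^2}, \qquad r_2(s) = p(s).
  \]
  The critical values of \(r_1\) are \(\pm 1/2\), and those of \(p\) lie in \((-4, 4)\). So the assumption on critical values holds. The double cover is
  \[
    (x + x^{-1})(y + y^{-1}) = p(s).
  \]
  The formulas \(v = x y\) and \(w = x / y\) identify its quotient by \(\iota \colon (x, y, s) \mapsto (-x, -y, s)\) birationally with \(S\). We choose the model \(X\) so that they define a morphism \(\pi \colon X \rightarrow S\).

  For \(1 \leqslant j < m\) put \(h_j = (s - a_j)/(s - a_m)\) and \(\mathbf{g}_j = (-y^2, h_j)\). These are tuples of adapted functions, and the forms \(\gamma_{\mathbf{g}_j}\) are linearly independent. The forms \(\Omega_{\mathbf{g}_j}\) are invariant under \(\iota\). So \(\Omega_{\mathbf{g}_j} = \pi^* \Omega_j'\) for rational forms \(\Omega_j'\) on \(S\), which are square integrable and hence holomorphic. The regulator commutes with push-forwards, so
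  \[
    \langle \pi_* \Xi_{\mathbf{g}_i}, \Omega_j' \rangle = \langle \Xi_{\mathbf{g}_i}, \Omega_{\mathbf{g}_j} \rangle.
  \]
  This matrix is invertible by Proposition~\ref{proposition:main}. Therefore the regulators of the \(m - 1\) classes \(\pi_* \Xi_{\mathbf{g}_j} \in \HM^3(S, \Q(3))\) are linearly independent over \(\R\), and they form a basis of the target.

  With rational coefficients we have \(\{v, w\} = \{xy, x/y\} = -\{x, -y^2\}\). Since \(\pi\) has degree \(2\), the class \(-\frac{1}{2} \pi_* \Xi_{\mathbf{g}_j}\) is a lift of \(\{v, w, h_j\}\).

  Finally, suppose that \(p \in \Z[s]\) and all \(a_j\) are integers. Then \((r_1, -y^2)\) and \((p, h_j)\) are integral pairs. So the classes can be chosen integral, by Lemma~\ref{lemma:classes} and Theorem~\ref{theorem:scholl}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corollary:integral}]
  The polynomials have integer coefficients and distinct integer roots. So we only have to bound them between their extreme roots.

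  The maximum of \(\vert s (s - 1) \vert\) on \([0, 1]\) is \(1/4\), and \(15/4 < 4\). The maximum of \(\vert s (s^2 - 1) \vert\) on \([-1, 1]\) is \(2 / (3 \sqrt{3})\), which is less than \(2/5\). In the third case
  \[
    s (s - 1)(s - 2)(s - 3) = (s^2 - 3s + 1)^2 - 1
  \]
  takes values in \([-1, 9/16]\) on \([0, 3]\). In the last case the critical points satisfy \(s^2 = (15 \pm \sqrt{145})/10\). The corresponding values of \(p^2\) are less than \(13.2\) and \(2.1\), so \(\vert p \vert < 4\) on \([-2, 2]\). In all cases Theorem~\ref{theorem:surfaces} applies.
\end{proof}

\end{document}
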